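\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\PIexp}{PIexp}

\begin{document}

\title[Taft-simple algebras and their codimensions]{Taft-simple algebras
and their codimensions: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Gordienko's classification of
finite dimensional algebras that are simple under an action of a Taft
algebra, and of his theorem that, over an algebraically closed field of
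characteristic $0$, the Hopf PI-exponent of such an algebra is its
dimension. The structure of a non-semisimple algebra is read off from a
Taylor expansion. The codimensions are estimated, with explicit constants,
by applying the Cauchy--Schwarz inequality to a Gram matrix. Alternating
polynomials and representations of symmetric groups are not used.
\end{abstract}

\maketitle

An algebra may have a nonzero radical and yet have no non-trivial ideals
stable under a given Hopf algebra $H$. Taft algebras provide basic
examples. A.\,S.~Gordienko classified the finite dimensional $H$-simple
algebras first for Sweedler's algebra~\cite{GorSweedler} and then for all
Taft algebras~\cite{GorTaft}. He deduced that, over an algebraically closed
field of characteristic $0$, the $H$-codimensions of such an algebra $A$
grow as $(\dim A)^n$ up to a polynomial factor. This confirms the analog of
Amitsur's conjecture for~$A$.

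In~\cite{GorTaft} a non-semisimple algebra is built up from a minimal graded
ideal. The argument uses composition series of bimodules and an invariant
Wedderburn--Mal'cev decomposition, and the field is assumed to be perfect.
The later treatment in~\cite{GorOre} covers Ore extensions and arbitrary
fields; it also starts from a minimal ideal, and it relies on a theorem of
S.~Skryabin and F.~Van Oystaeyen. In both papers the lower bound for
codimensions goes through polynomials with many alternating sets of
variables and the cocharacter technique of~\cite{GorAmitsur}. Taft algebra
actions on matrix algebras were studied further in~\cite{BahMont}.

Here we reprove the classification and the codimension estimate in full.
Theorems~\ref{ThSS}--\ref{ThGrowth} below contain the five theorems
of~\cite{GorTaft}, in the same order. In the semisimple case the action is
encoded, as in~\cite{GorTaft}, by an inner skew-derivation, but we work with
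the whole algebra at once (Section~\ref{SecSS}). In the non-semisimple case
we start from a maximal graded ideal and write down the required
isomorphism by Taylor's formula (Section~\ref{SecNSS}). This is a
$\zeta$-analog of the classical embedding into a coinduced
algebra~\cite{Blattner}, and the outcome parallels R.\,E.~Block's
description of differentiably simple rings~\cite{Block}.

The main simplification concerns codimensions (Section~\ref{SecGrowth}).
The action splits each variable into independent matrix variables, which
reduces the problem to the ordinary codimensions $c_n(M_k(F))$. Their exact
asymptotics is a theorem of A.~Regev~\cite{Regev}. We do not use it: a
direct argument gives $c_n(M_k(F))\geqslant k^{2n}/\binom{n+k^2}{n}$, and
this is enough. The ingredients of that argument are known. They are the
encoding of trace monomials by permutations~\cite{Procesi}, the Gram matrix
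of permutations from Weingarten calculus~\cite{CollinsSniady}, and a trace
bound for the rank that is common in combinatorics~\cite{Alon}. We have not
seen them combined for this purpose.

Apart from linear algebra, the proofs use only the Wedderburn--Artin theory,
the fact that automorphisms of $M_k(F)$ are inner, and the quantum binomial
formula.

\section{Introduction}

Throughout, $F$ is a field containing a primitive $m$th root of unity
$\zeta$, $m\geqslant 2$. Algebras are associative and need not have a unity.
Semisimple algebras are understood to be finite dimensional.

We write $H$ for the \textit{Taft algebra} $H_{m^2}(\zeta)$. It has
generators $c,v$ and defining relations
\begin{equation}\label{EqRel}
c^m=1,\qquad v^m=0,\qquad vc=\zeta cv,
\end{equation}
and its comultiplication is given by $\Delta c=c\otimes c$,
$\Delta v=c\otimes v+v\otimes 1$. Thus an \textit{$H$-module algebra} is an
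algebra $A$ with linear operators $c,v$ that satisfy~\eqref{EqRel} and
\begin{equation}\label{EqLeibniz}
c(ab)=(ca)(cb),\qquad v(ab)=(ca)(vb)+(va)b\qquad (a,b\in A).
\end{equation}
It is \textit{$H$-simple} if $A^2\ne0$ and its only ideals stable under $c$
and $v$ are $0$ and $A$.

An automorphism $c$ with $c^m=\id$ is the same thing as a
$\mathbb Z_m$-grading, the component $A^{(i)}$ being the eigenspace of $c$
for $\zeta^i$. Graded ideals are the $c$-stable ones, and $A$ is
\textit{graded-simple} if $A^2\ne 0$ and its only graded ideals are $0$
and~$A$. By~\eqref{EqRel}, $vA^{(i)}\subseteq A^{(i-1)}$.

Put $[i]=1+\zeta+\dots+\zeta^{i-1}$ and $[i]!=[1][2]\cdots[i]$, with
$[0]=0$ and $[0]!=1$. Then $[i]\neq0$ for $0<i<m$ and $[m]=0$. The quantum
binomial formula~\cite[Section~IV.2]{Kassel} says that operators with
$YX=\zeta XY$ satisfy
\begin{equation}\label{EqBinom}
\frac{(X+Y)^n}{[n]!}=\sum_{i+j=n}\frac{X^j}{[j]!}\,\frac{Y^i}{[i]!}
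\quad (0\leqslant n<m),\qquad (X+Y)^m=X^m+Y^m.
\end{equation}
The choice $X=c\otimes v$, $Y=v\otimes1$ gives the higher Leibniz rule
\begin{equation}\label{EqHigher}
\frac{v^n(ab)}{[n]!}=\sum_{i+j=n}\frac{c^jv^ia}{[i]!}\cdot\frac{v^jb}{[j]!}
\qquad (0\leqslant n<m).
\end{equation}

\section{The semisimple case}\label{SecSS}

Denote by $M_k(F)^t$ the direct sum of $t$ copies of $M_k(F)$, and by $E_k$
the identity matrix. Let $t\mid m$. We call a pair of matrices
$P\in M_k(F)$, $Q\in\GL_k(F)$ \textit{admissible} if
$$Q^{m/t}=E_k,\qquad QPQ^{-1}=\zeta^{-t}P,\qquad P^m\in FE_k.$$
For such a pair let $A(P,Q)$ be the algebra $M_k(F)^t$ with the operators
\begin{align}
c(a_1,\dots,a_t)&=(a_0,a_1,\dots,a_{t-1}),
\qquad\text{where } a_0:=Qa_tQ^{-1},\label{EqC}\\
v(a_1,\dots,a_t)&=\bigl(\zeta^{i-1}(Pa_i-a_{i-1}P)\bigr)_{i=1}^t.\label{EqV}
\end{align}

\begin{theorem}\label{ThSS}
Each $A(P,Q)$ is an $H$-simple $H$-module algebra. If $F$ is algebraically
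closed, then every semisimple $H$-simple algebra is isomorphic to $A(P,Q)$
for some $k$, some $t\mid m$, and some admissible pair $P,Q$.
\end{theorem}

\begin{theorem}\label{ThIso}
Fix $k$ and $t\mid m$. The $H$-module algebras $A(P_1,Q_1)$ and $A(P_2,Q_2)$
are isomorphic exactly when
$$P_2=\zeta^rTP_1T^{-1},\qquad Q_2=\beta TQ_1T^{-1}$$
for some $r\in\mathbb Z$, $\beta\in F$, and $T\in\GL_k(F)$.
\end{theorem}

Both theorems follow from one lemma.

\begin{lemma}\label{LemInner}
Let $c$ be an automorphism of $A=M_k(F)^t$ with $c^m=\id$. The formula
$va=pa-(ca)p$ defines a bijection between the elements $p\in A^{(-1)}$ with
$p^m$ central and the operators $v$ that make $A$ an $H$-module algebra.
\end{lemma}

\begin{proof}
Let $p\in A^{(-1)}$. Put $Xa=-(ca)p$, $Ya=pa$, and $v=X+Y$. The
rule~\eqref{EqLeibniz} is immediate, and $cp=\zeta^{-1}p$ gives
$vc=\zeta cv$ and $YX=\zeta XY$. Since
$\prod_{i=0}^{m-1}(-\zeta^{-i})=-1$, we have
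$$X^ma=(-1)^m(c^ma)(c^{m-1}p)\cdots(cp)p=-ap^m.$$
By~\eqref{EqBinom}, $v^ma=p^ma-ap^m$. So $v^m=0$ if and only if $p^m$ is
central.

If two elements of $A^{(-1)}$ give the same $v$, their difference $d$
satisfies $da=(ca)d$ for all $a$. Hence $dA=Ad$ and $d^2=\zeta^{-1}d^2$,
that is, $d^2=0$. Thus $dA$ is a nilpotent ideal, and $d=0$.

Finally, let $v$ be given. Let $(e_\nu,f_\nu)$ run over the pairs of matrix
units $(e_{j1},e_{1j})$, $1\leqslant j\leqslant k$, of all $t$ summands. Then
$\sum e_\nu f_\nu=1$ and $\sum ae_\nu\otimes f_\nu=\sum e_\nu\otimes f_\nu a$
for all $a\in A$. For $p=-\sum(ce_\nu)(vf_\nu)$ we obtain
$$(ca)p=-\sum c(ae_\nu)(vf_\nu)=-\sum(ce_\nu)\,v(f_\nu a)=-va+pa.$$
Since $v$ lowers degrees by one, this equality remains true when $p$ is
replaced by its component of degree $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThSS}]
Let $c$ be given by~\eqref{EqC} with $Q^{m/t}=E_k$. Then $c^t$ is conjugation
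by $Q$ on every summand, so $c^m=\id$. The solutions of $cp=\zeta^{-1}p$ are
the elements
\begin{equation}\label{EqP}
p=(P,\zeta P,\dots,\zeta^{t-1}P)\quad\text{with}\quad QPQ^{-1}=\zeta^{-t}P.
\end{equation}
Here $p^m$ is central if and only if $P^m$ is scalar, and $pa-(ca)p$ is the
right-hand side of~\eqref{EqV}. By Lemma~\ref{LemInner}, the $H$-module
algebra structures extending $c$ are precisely the $A(P,Q)$. They are
$H$-simple because $c$ permutes the summands transitively.

Now let $A$ be semisimple and $H$-simple, with $F$ algebraically closed. It
remains to bring $c$ to the form~\eqref{EqC}. Every ideal $I$ of $A$ equals
$I^2$, so by~\eqref{EqLeibniz} a $c$-stable ideal is also $v$-stable.
Therefore $c$ permutes the simple summands in a single cycle, whose length
$t$ divides $m$. Identify one summand with $M_k(F)$ and use
$c,\dots,c^{t-1}$ to identify the others with it. On the chosen summand $c^t$
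is conjugation by some $Q$, and~\eqref{EqC} holds. The matrix $Q^{m/t}$ is
scalar, so after rescaling $Q$ it equals $E_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThIso}]
Let $p_1,p_2$ be the elements~\eqref{EqP} of the two algebras. By
Lemma~\ref{LemInner}, an algebra isomorphism $\psi$ commuting with $c$
commutes with $v$ if and only if $\psi(p_1)=p_2$.

Suppose $\psi$ has these properties. It maps some summand, say the
$(r+1)$th, onto the first one by $a\mapsto TaT^{-1}$. Then
$\psi c^t=c^t\psi$ gives $Q_2=\beta TQ_1T^{-1}$, and $\psi(p_1)=p_2$ gives
$P_2=\zeta^rTP_1T^{-1}$.

Conversely, given $r,\beta,T$, let $\theta$ be conjugation by $T$ on all
summands. Then $\theta$ commutes with $c$ and $\theta(p_1)=\zeta^{-r}p_2$.
As $c^{-r}p_1=\zeta^rp_1$, we may take $\psi=\theta c^{-r}$.
\end{proof}

\section{The non-semisimple case}\label{SecNSS}

For a $\mathbb Z_m$-graded algebra $B$ let $R(B)=\bigoplus_{i=0}^{m-1}z^iB$
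be the direct sum of $m$ copies of the space $B$. We identify $z^0B$ with
$B$, put $z^ib=0$ for $i\geqslant m$, and define
\begin{equation}\label{EqR}
\begin{gathered}
(z^ia)(z^jb)=z^{i+j}\,(c^ja)b,\\
c(z^ib)=\zeta^iz^i(cb),\qquad v(z^ib)=[i]\,z^{i-1}b,
\end{gathered}
\end{equation}
where $vB=0$. So $R(B)$ consists of truncated skew polynomials, and $v$ is
the $\zeta$-derivative. In the notation $\varphi^i(b)=z^ib/[i]!$ the product
becomes
$$\varphi^i(a)\varphi^j(b)=\frac{[i+j]!}{[i]!\,[j]!}\,
\varphi^{i+j}\bigl((c^ja)b\bigr)$$
for $i+j<m$ and is zero otherwise, while $v\varphi^i(b)=\varphi^{i-1}(b)$
for $0<i<m$. These are the algebras of~\cite[Theorem~3]{GorTaft}.

\begin{theorem}\label{ThModel}
If $B$ is graded-simple, then $R(B)$ is an $H$-simple $H$-module algebra
with a nonzero nilpotent ideal.
\end{theorem}

\begin{proof}
The product is associative, since both bracketings of $(z^ia)(z^jb)(z^ld)$
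give $z^{i+j+l}(c^{j+l}a)(c^lb)d$. It is clear from~\eqref{EqR} that $c$ is
an automorphism and that~\eqref{EqRel} holds. Because $[m]=0$, the formula
for $v(z^ib)$ is valid for all $i\geqslant0$. Hence the rule for $v$
in~\eqref{EqLeibniz} amounts to $[i+j]=\zeta^i[j]+[i]$.

As $v$ is nilpotent, a nonzero $H$-stable ideal meets $\ker v=B$ in a nonzero
graded ideal of $B$. It therefore contains $B$ and all $(z^iB)B=z^iB$. The
ideal $\bigoplus_{i\geqslant1}z^iB$ is nonzero and nilpotent.
\end{proof}

\begin{theorem}\label{ThNSS}
Over any field $F$ containing $\zeta$, a finite dimensional $H$-simple
algebra $A$ with $J(A)\ne0$ is isomorphic, as an $H$-module algebra, to
$R(B)$ for some semisimple graded-simple algebra $B$.
\end{theorem}

\begin{proof}
The ideal $A^2$ is nonzero and $H$-stable, so $A^2=A$. Choose a maximal
proper graded ideal $I$, and let $\pi\colon A\to B:=A/I$ be the projection.
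Then $B^2=B$ and $B$ is graded-simple. The radical of $B$ is nilpotent and
$c$-stable, hence zero. Thus $B$ is semisimple and has a unity. Since $A$ is
not semisimple, $I\neq0$.

Consider the Taylor expansion
$$\tau\colon A\to R(B),\qquad
\tau(a)=\sum_{i=0}^{m-1}\frac{z^i\,\pi(v^ia)}{[i]!}.$$
It is multiplicative by~\eqref{EqHigher} and~\eqref{EqR}. It commutes with
$c$ because $v^ic=\zeta^icv^i$, and with $v$ because $v^m=0$. Its kernel is
an $H$-stable ideal contained in $I$, so $\tau$ is injective.

For $u\in I$ and $a\in A$ the rule~\eqref{EqLeibniz} gives
$$\pi(ca)\,\pi(vu)=\pi(v(au)),\qquad \pi(vu)\,\pi(a)=\pi(v(ua)).$$
Together with $cvI=vI$, this shows that $\pi(vI)$ is a graded ideal of $B$.
It is nonzero, for otherwise $I$ would be $H$-stable. Hence $\pi(vu)=1_B$ for
some $u\in I$. Then $\tau(u)=z1_B+(\text{higher terms})$, and
$$\tau(u^ia)=z^i\pi(a)+(\text{higher terms})
\qquad (a\in A,\ 0\leqslant i<m).$$
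By descending induction on $i$, the image of $\tau$ contains every $z^iB$.
\end{proof}

\begin{remark}
For semisimple $B$ we have $R(B)/J(R(B))=B$, and the coefficient of $z^i$ in
$a\in R(B)$ is the class of $v^ia/[i]!$ in this quotient. So, for semisimple
$B_1$ and $B_2$, the isomorphisms of $H$-module algebras $R(B_1)\to R(B_2)$
are exactly the graded isomorphisms $B_1\to B_2$ applied to the
coefficients. This also describes the automorphism groups.
\end{remark}

\section{Growth of $H$-codimensions}\label{SecGrowth}

Let $P_n^H$ be the space of multilinear $H$-polynomials of degree $n$. It is
spanned by the monomials $x_{\sigma(1)}^{h_1}\cdots x_{\sigma(n)}^{h_n}$,
where $\sigma\in S_n$ and $h_i\in H$. On an $H$-module algebra $A$ such a
monomial defines the $n$-linear map
$$(a_1,\dots,a_n)\longmapsto(h_1a_{\sigma(1)})\cdots(h_na_{\sigma(n)}).$$
The polynomials that define the zero map are the multilinear
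\textit{$H$-identities}; they form the space $P_n^H\cap\Id^H(A)$. Hence the
\textit{$H$-codimension} $c_n^H(A)=\dim P^H_n/(P_n^H\cap\Id^H(A))$ is the
dimension of the span of the above maps. Taking all $h_i=1$, we get the
ordinary codimension $c_n(A)$.

\begin{theorem}\label{ThGrowth}
Suppose $F$ is algebraically closed of characteristic $0$. Let $A$ be a
finite dimensional $H$-simple algebra, and let $k$ be the common size of the
matrix summands of $A/J(A)$. Then for every $n\geqslant1$
$$\frac{(\dim A)^n}{(k^2+1)\,n^{k^2}}\leqslant
\frac{(\dim A)^n}{\binom{n+k^2}{n}}\leqslant c_n^H(A)
\leqslant(\dim A)^{n+1}.$$
\end{theorem}

\begin{corollary}
The limit $\PIexp^H(A)=\lim_{n\to\infty}\sqrt[n]{c_n^H(A)}$ exists and is
equal to $\dim A$. Thus $A$ satisfies the analog of Amitsur's conjecture.
\end{corollary}

The proof rests on the following estimate, which involves no Hopf algebra.

\begin{lemma}\label{LemMatrix}
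If $F$ has characteristic $0$, then
$c_n(M_k(F))\geqslant k^{2n}/\binom{n+k^2}{n}$ for all $n,k\geqslant1$.
\end{lemma}

\begin{proof}
Let $S_{n+1}$ act on $\{0,1,\dots,n\}$, and denote by $\cyc(\omega)$ the
number of cycles of $\omega\in S_{n+1}$, fixed points included. Since the
trace form is nondegenerate, $c_n(M_k(F))$ is the dimension of the span of
the $n!$ multilinear forms
$$u_\gamma=\tr(y_0y_{\sigma(1)}\cdots y_{\sigma(n)})
=\sum_{i_0,\dots,i_n=1}^k\ \prod_{j=0}^n(y_j)_{i_j,\,i_{\gamma(j)}}$$
in the matrices $y_0,\dots,y_n$. Here $\sigma\in S_n$, and we index the form
by the cycle $\gamma=(0\ \sigma(1)\ \dots\ \sigma(n))$.

In the basis of monomials in the matrix entries, each $u_\gamma$ is a vector
of zeros and ones. So the dimension of their span is the same over $F$,
$\mathbb Q$, and $\mathbb R$, and it equals the rank of their real Gram
matrix $G$. The monomials common to $u_\gamma$ and $u_\delta$ correspond to
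the tuples $(i_0,\dots,i_n)$ with $i_{\gamma(j)}=i_{\delta(j)}$ for all $j$,
that is, to the tuples constant on the cycles of $\gamma\delta^{-1}$.
Therefore
$$G_{\gamma\delta}=k^{\cyc(\gamma\delta^{-1})}.$$

Put $q=k^2$. We have $\tr G=n!\,k^{n+1}$. For each $\gamma$ the permutations
$\gamma\delta^{-1}$ are distinct, so
$$\tr G^2=\sum_{\gamma,\delta}q^{\cyc(\gamma\delta^{-1})}
\leqslant n!\sum_{\omega\in S_{n+1}}q^{\cyc(\omega)}
=n!\;q(q+1)\cdots(q+n).$$
(The last equality follows by inserting the letters $j=0,\dots,n$ one at a
time: $j$ either starts a new cycle or is placed after one of the $j$
earlier letters.) The Cauchy--Schwarz inequality for the nonzero eigenvalues
of the symmetric matrix $G$ now yields
$$\rk G\geqslant\frac{(\tr G)^2}{\tr G^2}\geqslant
\frac{n!\,q^{n}}{(q+1)\cdots(q+n)}=\frac{q^n}{\binom{n+q}{n}}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThGrowth}]
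The space of all $n$-linear maps $A^n\to A$ has dimension $(\dim A)^{n+1}$,
which gives the upper bound. The leftmost inequality holds because
$$\binom{n+k^2}{n}=\prod_{i=1}^{k^2}\Bigl(1+\frac ni\Bigr)\leqslant
\prod_{i=1}^{k^2}n\Bigl(1+\frac1i\Bigr)=(k^2+1)\,n^{k^2}.$$

We turn to the middle inequality. If $A$ is semisimple, put $B=A$ and
$\ell=1$. Otherwise write $A=R(B)$ by Theorem~\ref{ThNSS} and put $\ell=m$.
By Theorem~\ref{ThSS}, applied in the second case to $B$ with $v=0$, we may
assume that $B=M_k(F)^t$ with $c$ given by~\eqref{EqC}. In both cases an
element of $A$ has the form
$$a=\sum_{i=0}^{\ell-1}z^i(b_{i1},\dots,b_{it}),\qquad b_{ij}\in M_k(F).$$
The map $\rho(a)=b_{0t}$ is an algebra homomorphism $A\to M_k(F)$, and
$$\rho(c^jv^ia)=[i]!\;b_{i,t-j}\qquad(0\leqslant i<\ell,\ 0\leqslant j<t).$$
Denote these $s=\ell t$ elements $c^jv^i$ by $h_1,\dots,h_s$. Then
$\dim A=sk^2$, and a suitable choice of $a$ gives the matrices
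$\rho(h_1a),\dots,\rho(h_sa)$ any prescribed values.

Choose ordinary multilinear polynomials $f_1,\dots,f_N$ of degree $n$,
$N=c_n(M_k(F))$, that are linearly independent as maps on $M_k(F)$. We claim
that the $s^nN$ polynomials
$$f_\alpha\bigl(x_1^{h_{j_1}},\dots,x_n^{h_{j_n}}\bigr),\qquad
1\leqslant\alpha\leqslant N,\quad 1\leqslant j_1,\dots,j_n\leqslant s,$$
are linearly independent as maps on $A$. Suppose that their combination with
coefficients $\lambda_{\alpha;j_1,\dots,j_n}$ vanishes. Fix
$(j_1,\dots,j_n)$ and $y_1,\dots,y_n\in M_k(F)$. Take $a_i\in A$ with
$\rho(h_{j_i}a_i)=y_i$ and $\rho(h_ja_i)=0$ for $j\neq j_i$. Substituting
$x_i=a_i$ and applying $\rho$, we obtain
$$\sum_\alpha\lambda_{\alpha;j_1,\dots,j_n}f_\alpha(y_1,\dots,y_n)=0.$$
The $y_i$ are arbitrary, so all the coefficients are zero. By
Lemma~\ref{LemMatrix},
$$c_n^H(A)\geqslant s^n\,c_n(M_k(F))\geqslant
\frac{(sk^2)^n}{\binom{n+k^2}{n}}=\frac{(\dim A)^n}{\binom{n+k^2}{n}}.
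\qedhere$$
\end{proof}

\begin{remark}
The multialternating polynomials of~\cite[Lemma~7]{GorTaft} are bypassed
here, not reconstructed. They have a further use in~\cite{GorOre}, for
algebras that are not $H$-simple.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon, Perturbed identity matrices have high rank: proof and applications,
\textit{Combin. Probab. Comput.} \textbf{18} (2009), 3--15.

\bibitem{BahMont}
Yu.~Bahturin, S.~Montgomery, Group gradings and actions of pointed Hopf
algebras, arXiv:2006.14777.

\bibitem{Blattner}
R.\,J.~Blattner, Induced and produced representations of Lie algebras,
\textit{Trans. Amer. Math. Soc.} \textbf{144} (1969), 457--474.

\bibitem{Block}
R.\,E.~Block, Determination of the differentiably simple rings with a minimal
ideal, \textit{Ann. of Math.} \textbf{90} (1969), 433--459.

\bibitem{CollinsSniady}
B.~Collins, P.~\'Sniady, Integration with respect to the Haar measure on
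unitary, orthogonal and symplectic group, \textit{Comm. Math. Phys.}
\textbf{264} (2006), 773--795.

\bibitem{GorAmitsur}
A.\,S.~Gordienko, Amitsur's conjecture for associative algebras with a
generalized Hopf action, arXiv:1203.5384.

\bibitem{GorSweedler}
A.\,S.~Gordienko, Algebras simple with respect to a Sweedler's algebra
action, arXiv:1309.3664.

\bibitem{GorTaft}
A.\,S.~Gordienko, Algebras simple with respect to a Taft algebra action,
arXiv:1402.5272.

\bibitem{GorOre}
A.\,S.~Gordienko, Actions of Ore extensions and growth of polynomial
$H$-identities, arXiv:1505.02893.

\bibitem{Kassel}
C.~Kassel, \textit{Quantum groups}, Graduate Texts in Mathematics 155,
Springer, New York, 1995.

\bibitem{Procesi}
C.~Procesi, The invariant theory of $n\times n$ matrices,
\textit{Adv. Math.} \textbf{19} (1976), 306--381.

\bibitem{Regev}
A.~Regev, Codimensions and trace codimensions of matrices are asymptotically
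equal, \textit{Israel J. Math.} \textbf{47} (1984), 246--250.

\end{thebibliography}

\end{document}
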